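\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\newtheorem{cons}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\TT{\mathbb T}
\def\HH{\mathbb H}
\def\Gm{\mathbb G_{\mathrm m}}
\def\Ga{\mathbb G_{\mathrm a}}
\def\Ln{\mathcal L^{n}}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\sC{\mathsf C}
\def\sE{\mathsf E}
\def\sF{\mathsf F}
\def\sL{\mathsf L}
\def\sT{\mathsf T}
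\def\sW{\mathsf W}
\def\sZ{\mathsf Z}
\def\fg{\mathfrak g}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\fw{\mathfrak w}
\def\gl{\mathfrak{gl}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cohomology of the automorphism group of iterated Laurent series and the higher-dimensional Contou-Carr\`ere symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\vspace*{-1.5cm}

\begin{abstract}
Over a field of characteristic zero, we compute in all degrees the cohomology of the group functor of continuous automorphisms of $n$-times iterated Laurent series, with coefficients in $\Gm$, in $\Ga$, and in polylinear forms in any number of variables. The answer is given by configuration spaces of an $n$-dimensional torus. For the semidirect product of this group with the group of invertible series, we classify the $\Gm$-valued classes of degree $n+1$, which are the higher analogues of central extensions. Modulo an explicit toric subgroup, they are parametrized by finitely many scalars and one integer, the exponent of the Contou-Carr\`ere symbol.
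\end{abstract}

\section{Introduction}

For a commutative ring $A$ put $\Ln(A)=A((t_1))\dots((t_n))$. The Contou-Carr\`ere symbol is a functorial polymultiplicative map
$$CC_n\colon(\Ln(A)^*)^{\times(n+1)}\longrightarrow A^*.$$
It is due to C.~Contou-Carr\`ere \cite{CC} for $n=1$, to D.~Osipov and X.~Zhu \cite{OZ} for $n=2$, and to S.~Gorchinskiy and D.~Osipov \cite{GO15} in general (see also \cite{BGW}). If $A$ is a $\Q$-algebra and $f_0-1$ is topologically nilpotent, then
\begin{equation}\label{CC}
CC_n(f_0,\dots,f_n)=\exp\Res\Bigl(\log f_0\,\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_n}{f_n}\Bigr).
\end{equation}

Let $\cA(A)$ be the group of continuous $A$-algebra automorphisms of $\Ln(A)$. The symbol is $\cA$-invariant \cite{GO16}. V.~Levashev \cite{Lev} proved a converse: over a torsion-free base, every $\cA$-invariant functorial polymultiplicative map in $n+1$ variables is an integer power of $CC_n$ times a function of the valuations. His proof rests on the uniqueness of the invariant form $\Res(f_0\,df_1\wedge\dots\wedge df_n)$.

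These are statements about $H^0$ of the group $\cA$. The applications of the symbol involve higher cohomology. For $n=1$ the symbol is, up to a sign, the commutator of a central extension. D.~Osipov's local Riemann--Roch theorem \cite{O1}, \cite{O2} is an identity in $H^2(\cG,\Gm)$ for $n=1$, where
$$\cG(A)=\Ln(A)^*\rtimes\cA(A),$$
and it is deduced from a uniqueness theorem for central extensions. In dimension $n$ the role of central extensions is played by classes of degree $n+1$, see \cite{OZ}, \cite{BGW}. So one would like to know all such classes and, more generally, the whole cohomology of $\cA$. We solve these two problems over an arbitrary field $k$ of characteristic zero. As in \cite{O1}, \cite{O2}, cohomology is defined by cochains that are functorial in the $k$-algebra $A$.

The answer has two ingredients. Let $G$ be $\cA$ or $\cG$. Its group of components $\Pi$ acts on the character lattice $X$ of a torus $S\subset G$. For $\cA$ we have $X=\Z^n$ and $\Pi=B$, the group of upper unitriangular integer matrices. For $\cG$ we have $X=\Z^{n+1}$ and $\Pi=\Z^n\rtimes B$. Put $X_k=X\otimes k$ and define the \emph{toric groups}
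$$\sT^q(G)=H^q(\Pi,k^*)\oplus H^{q-2}(\Pi,X_k/X)\oplus\bigoplus_{j\geq2}H^{q-2j}(\Pi,\Sym^jX_k).$$

Next, fix $m\geq0$. Let $\Omega_y^\bullet$ be the de Rham algebra of $k[y_1,\dots,y_m]$, and let
\begin{equation}\label{Weil}
\sW=\bigl(\Lambda(u_1,\dots,u_n)\otimes k[c_1,\dots,c_n]\otimes\Omega^\bullet_y\bigr)\big/(\text{monomials of weight}>n).
\end{equation}
Here $\deg u_i=2i-1$, $du_i=c_i$, and the weights of $u_i,c_i,y_a,dy_a$ are $0,i,0,1$. Put $\cH^q=H^{q+n}(\sW/k)$. An explicit description of $\cH$ is given in Lemma \ref{basis}. Let $\TT=\Hom(\Z^n,\R/\Z)$, and let $F_s\subset\TT^s$ be the space of $s$-tuples of distinct points. The groups $\TT\rtimes B$ and $\Sigma_s$ (the symmetric group) act on $F_s$. Put
$$\sE_m^\bullet=\bigoplus_{s\geq1}\Bigl(H^\bullet_B(F_s/\TT,k)\otimes\cH^{\otimes s}\Bigr)^{\Sigma_s}_{\mathrm{lin}},$$
where $H_B^\bullet$ is equivariant cohomology and ``lin'' denotes the part of degree one in each $y_a$ (both $y_a$ and $dy_a$ are counted). Each $\sE_m^q$ is finite-dimensional. Finally, let $\cM_m$ be the $\cA$-module of $m$-linear forms on iterated Laurent series.

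\begin{theorem}\label{thmA}
For all $n\geq1$ and $q\geq0$ there are isomorphisms
\begin{align*}
H^q(\cA,\Gm)&\cong\sT^q(\cA)\oplus\sE_0^q,\\
H^q(\cA,\Ga)&\cong\bigoplus_{j\geq0}H^{q-2j}(B,\Sym^jX_k)\oplus\sE^q_0,\\
H^q(\cA,\cM_m)&\cong\sE^q_m\qquad(m\geq1).
\end{align*}
\end{theorem}

The uniqueness of the residue form is the case $q=0$, $m=n+1$. In the next theorem $p(i)$ is the number of partitions of $i$.

\begin{theorem}\label{thmB}
For $q\leq n$ we have $H^q(\cG,\Gm)\cong\sT^q(\cG)$. Passing to the Lie algebra gives an exact sequence
$$0\longrightarrow\sT^{n+1}(\cG)\longrightarrow H^{n+1}(\cG,\Gm)\longrightarrow\Z\oplus k^{\,p(1)+\dots+p(n+1)-1}\longrightarrow0.$$
If $e\in\Z$ is the integer attached to a cocycle $\gamma$, then for $f_0,\dots,f_n\in\Ln(A)^*$
\begin{equation}\label{comm}
\prod_{\pi\in\Sigma_{n+1}}\gamma(f_{\pi(0)},\dots,f_{\pi(n)})^{\sgn\pi}=\omega\cdot CC_n(f_0,\dots,f_n)^e,
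\end{equation}
where $\omega$ depends only on the valuations of the $f_i$.
\end{theorem}

Both theorems are derived from a result on Lie algebras, Theorem \ref{thmLie}. It computes, with explicit cocycles, the cohomology of the Lie algebra of vector fields on $\Gm^n$ with coefficients in $m$-linear forms, compatibly with the actions of the torus and of $B$.

For $m=0$ and without these actions, that cohomology is known. B.~Hennion and M.~Kapranov \cite{HK} computed it for all smooth affine varieties by means of factorization algebras. Their theorem is the algebraic version of the results of Gelfand--Fuks, Haefliger and Bott--Segal (see \cite{Fuks}, \cite{BS}), and the description of the answer by configuration spaces goes back to F.~Cohen and L.~Taylor \cite{CT}. Cochains of finite order with values in tensor modules are treated in \cite{BD}, and coinvariants of vector fields in \cite{ES}. Z.~Gui and B.~Williams \cite{GW} computed $H^2$ for a different object, the dg Lie algebra of vector fields on the punctured formal $n$-disc, and for its extension by currents. For the groups $\cA$ and $\cG$, the closest results we know are those of \cite{Lev} in degree zero and of \cite{O1}, \cite{O2} for $n=1$ in degree two.

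Our proof does not use \cite{HK}. It is based on the observation that the linear dual of a ring of Laurent polynomials is an injective module. Thus algebraic functionals can be decomposed by supports, and the diagonal filtration of Gelfand and Fuks \cite[\S2.4]{Fuks} can be analysed directly. We also borrow the complex of diagonals from \cite{BG}, the shift of ghost variables by $1$-forms from BRST theory \cite{BDK}, and the double complex of van Est \cite{vE}.

In \S\ref{defs} we fix notation and state the facts that we use. In \S\ref{local} we treat formal vector fields, and in \S\ref{global} vector fields on a torus. In \S\ref{group} we pass from Lie algebras to group functors. Theorems \ref{thmA} and \ref{thmB} are proved in \S\ref{proofs}.

\section{Main definitions}\label{defs}

All functors are defined on commutative $k$-algebras. A discrete group is identified with the associated locally constant functor. Signs in graded objects follow the Koszul rule.

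\subsection{Iterated Laurent series}

The facts in this subsection are taken from \cite{GO15}. There is a directed family of subsets $Z\subset\Z^n$, independent of $A$, such that $\Ln(A)$ consists of all series $\sum a_lt^l$ supported in some $Z$. For each $Z$ and $N$ the summation map $Z^N\to\Z^n$ has finite fibres.

Order $\Z^n$ lexicographically, comparing the last coordinates first. A series $\sum a_lt^l$ is topologically nilpotent if and only if $\sum_{l\leq0}a_lt^l$ is nilpotent. Every invertible series is uniquely of the form $f=a(1+g)t^{v(f)}$, where $a\in A^*$, the series $g$ is topologically nilpotent with zero constant term, and the valuation $v(f)$ is a locally constant function $\Spec A\to\Z^n$.

Put $\partial_i=t_i\,\partial/\partial t_i$ and $\theta_i=dt_i/t_i$. The residue $\Res(f\,\theta_1\wedge\dots\wedge\theta_n)$ is the constant term of $f$. Besides \eqref{CC} and invariance, we need to know that $CC_n$ is antisymmetric and that $CC_n(a,t_1,\dots,t_n)=a$ for $a\in A^*$.

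\subsection{Continuous automorphisms}\label{auto}

By \cite{GOcont}, the map $\varphi\mapsto(\varphi(t_1),\dots,\varphi(t_n))$ is a bijection from $\cA(A)$ to the set of tuples of invertible series whose matrix of valuations $M(\varphi)$ is upper unitriangular. Also, $v(\varphi(f))=M(\varphi)v(f)$. Hence there are homomorphisms
$$\cA\to B,\quad\varphi\mapsto M(\varphi),\qquad\qquad\cG\to\Z^n\rtimes B,\quad(f,\varphi)\mapsto(v(f),M(\varphi)).$$
They are split by monomial substitutions and by the monomials $t^l$. We write $G=G^0\rtimes\Pi$ in both cases.

Let $P=k[t_1^{\pm1},\dots,t_n^{\pm1}]$ and $T=\Spec P$. The torus $T$ embeds in $\cA$ by $t_i\mapsto a_it_i$. Put $S=T$ for $\cA$ and $S=\Gm\times T$ for $\cG$.

Let $\cX\subset G$ consist of the automorphisms $\varphi\colon t_i\mapsto t_i(1+f_i)$, respectively of the pairs $(1+f_0,\varphi)$, where all $f_i$ are topologically nilpotent with zero constant term. By the above, multiplication is an isomorphism of functors
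\begin{equation}\label{decomp}
\cX\times S\times\Pi\longrightarrow G.
\end{equation}
We regard $\cX=G^0/S$ as a subfunctor of the functor $\cE$ of all tuples $(f_i)$ with zero constant terms. Then $\cX(A)$ is an $A$-submodule of $\cE(A)$, and $\cX(A[\varepsilon]/\varepsilon^2)=\cX(A)\oplus\varepsilon\cE(A)$.

Let $\ft=\bigoplus k\partial_i$ and $\fs$ be the Lie algebras of $T$ and $S$, so that $\fs^*=X_k$. Let $\fw=P\otimes\ft$ be the Lie algebra of derivations of $P$. Put $\fg=\fw$ for $\cA$ and $\fg=P\rtimes\fw$ for $\cG$. The Lie algebra of $G$ is obtained from $\fg$ by replacing Laurent polynomials with iterated Laurent series.

\subsection{Cohomology of group functors}

Let $\cM_m(A)$ be the set of $A'$-polylinear maps $\Ln(A')^{\times m}\to A'$ that are functorial in the $A$-algebra $A'$. Thus $\cM_0=\Ga$. Let $\Nil(A)$ be the nilradical of $A$. For $F=\cM_m$, $\Gm$ or $\Nil$, the groups $H^q(G,F)$ are the cohomology groups of the bar complex of morphisms of functors $G^q\to F$.

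Let $D(G,F)$ be the complex of $G^0$-equivariant morphisms $G^{q+1}\to F$. Its differential $\delta$ is the alternating sum of omissions of arguments. Its terms are coinduced $\Pi$-modules, and its $\Pi$-invariants form the homogeneous bar complex. Therefore
\begin{equation}\label{hyper}
H^q(G,F)=\HH^q(\Pi,D(G,F)).
\end{equation}
There is a $G^0$-equivariant retraction $G\to G^0$. So the restriction of $D(G,F)$ to the homogeneous bar complex of $G^0$ is a homotopy equivalence.

For $\gamma\in D^q(G,\Ga)$ and $v_i\in\fg$, let $\Lie(\gamma)(v_1,\dots,v_q)$ be the coefficient of $\varepsilon_1\cdots\varepsilon_q$ in
$$\sum_{\pi\in\Sigma_q}\sgn(\pi)\,\gamma(1,1+\varepsilon_1v_{\pi(1)},\dots,1+\varepsilon_qv_{\pi(q)}),\qquad\varepsilon_i^2=0.$$
For $\Gm$-valued $\gamma$ we apply this to $\log(\gamma/\gamma(1,\dots,1))$. This gives the usual maps to $H^q(\fg,k)$. For a normalized inhomogeneous cochain, $\Lie$ is the alternation of the polylinear term of the Taylor expansion.

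\subsection{Cartan complexes}\label{cartan}

An \emph{$\fs$-complex} is a complex $C$ with anticommuting operators $\iota_a$ of degree $-1$, linear in $a\in\fs$, such that the operators $[d,\iota_a]$ commute with all $\iota_b$. Let $C^{\fs}$ be the common kernel of the $[d,\iota_a]$. The \emph{Cartan complex} is
$$C_{\fs}=\Bigl(\Sym(\fs^*)\otimes C^{\fs},\ d-\sum e_i^*\iota_{e_i}\Bigr),$$
where $e_i$ is a basis of $\fs$ and $\fs^*$ has degree $2$. The filtration by polynomial degree shows that a morphism of bounded below $\fs$-complexes which is a quasi-isomorphism on $C^{\fs}$ induces a quasi-isomorphism of Cartan complexes.

We use H.~Cartan's theorem \cite[Ch.~4, 5]{GS}: if $C$ is a module over an $\fs$-differential algebra with a connection, then the inclusion of the basic subcomplex $C^{\fs}\cap\bigcap_a\ker\iota_a$ in $C_{\fs}$ is a quasi-isomorphism. It applies to forms on a principal torus bundle. It also applies to Chevalley--Eilenberg complexes of $\fg$, where the connection is the constant term $\fg\to\fs$.

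\section{Formal vector fields}\label{local}

In this section we represent the local cohomology by cocycles all of whose products are zero.

Let $I_b\subset k[c_1,\dots,c_n]$ be the part of weight $b$, and let $\iota_E$ be the contraction of $\Omega_y^\bullet$ with the Euler field. A \emph{Vey monomial} is a monomial $u_{i_1}\cdots u_{i_r}c_{j_1}\cdots c_{j_l}$ of weight $b\leq n$ with
$$r\geq1,\qquad i_1<\dots<i_r,\qquad i_1\leq j_1\leq\dots\leq j_l,\qquad i_1+b>n.$$
Let $\cN_0$ be the span of the Vey monomials, and put
$$\cN=\cN_0\oplus\bigoplus_{b=0}^n\Lambda(u_1,\dots,u_n)\otimes I_b\otimes\iota_E\Omega_y^{n+1-b}\ \subset\ \sW.$$

\begin{lemma}\label{basis}
The space $\cN$ consists of cocycles, $\cN\cdot\cN=0$, and $k\oplus\cN\to\sW$ is a quasi-isomorphism. Thus $\cH=\cN[n]$.
\end{lemma}
\begin{proof}
In $y$-degree zero, the Vey monomials form a basis of the reduced cohomology by Vey's theorem \cite{God}. In positive $y$-degree, filter $\sW$ by the weight in the variables $c_i$. The graded complex is the sum of the complexes $\Lambda(u)\otimes I_b\otimes\Omega_y^{\leq n-b}$ with the de Rham differential. By the Poincar\'e lemma its cohomology is represented by the second summand of $\cN$. These elements have weight $n$, so they are cocycles in $\sW$. Hence they represent its cohomology.

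For a Vey monomial we have $2b\geq i_1+b>n$. So all elements of $\cN$ are sums of terms of weight greater than $n/2$, and their products vanish.
\end{proof}

Let $\sL$ be the free graded commutative algebra on generators $\xi^i_\alpha$ of degree $1$ and $y_{a,\alpha}$ of degree $0$, where $1\leq i\leq n$, $1\leq a\leq m$, $\alpha\in\Z_{\geq0}^n$. For $\alpha=0$ we write $\xi^i$ and $y_a$. Let $D_j$ be the derivation that increases $\alpha_j$ by one. The differential commutes with the $D_j$ and is given by
\begin{equation}\label{diff}
d\xi^i=-\sum_j\xi^jD_j\xi^i,\qquad dy_a=-\sum_j\xi^jD_jy_a.
\end{equation}
This is the algebra of continuous cochains of the Lie algebra of formal vector fields in $n$ variables, with coefficients in polynomial functions of $m$ formal power series. The group $GL_n$ acts on it. The matrix $(D_j\xi^i)$ is a $\gl_n$-connection, with curvature $R^i_j=\pm\sum_l\xi^lD_lD_j\xi^i$.

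Send $c_i$ to the Chern forms of $R$, and $u_i$ to their invariant transgression forms. Since a product of more than $n$ elements $\xi^l$ is zero, we get a morphism of differential algebras $\sW\to\sL^{GL_n}$. By the theorem of Gelfand and Fuks \cite[\S2.2]{Fuks}, \cite{God}, the monomials of weight at most $n$ in the Chern forms are linearly independent. The next proposition extends their computation to $m>0$ by the same method.

\begin{propos}\label{localprop}
The morphism $\sW\to\sL$ is a quasi-isomorphism.
\end{propos}
\begin{proof}
Let $\sL_{\mathrm{bas}}$ consist of the $GL_n$-invariants that do not involve the generators $D_j\xi^i$. Let $\sW_{\mathrm{bas}}$ consist of the elements that do not involve the $u_i$. We first show that $\sW_{\mathrm{bas}}\to\sL_{\mathrm{bas}}$ is bijective.

By classical invariant theory, $\sL_{\mathrm{bas}}$ is spanned by complete contractions of upper and lower indices in products of generators. Call a factor \emph{large} if it is $\xi^i_\alpha$ with $|\alpha|\geq2$ or $y_{a,\alpha}$ with $|\alpha|\geq1$. Its \emph{excess}, the number of lower indices minus the number of upper ones, is at least $1$. The number of factors $\xi^l$ equals the total excess. The $\xi^l$ anticommute and lower indices are symmetric, so in a nonzero contraction each large factor is joined to at most one $\xi^l$. Hence every large factor has excess $1$ and is joined to exactly one $\xi^l$. Such a contraction is a product of traces of powers of $R$ and of elements $y_a$, $dy_a$. This proves surjectivity.

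For injectivity, by homogeneity it suffices to consider a relation $\sum c_\lambda\omega_\lambda=0$ in $\sL$, where the $c_\lambda$ are the monomials of weight $b$ and $\omega_\lambda\in\Omega_y^r$ with $b+r\leq n$. Set to zero all $D_lD_j\xi^i$ with an index greater than $b$, and all $D_ly_a$ with $l\leq b$. The $c_\lambda$ become the Chern monomials in dimension $b$, which are independent. The $\omega_\lambda$ become expressions in a disjoint set of generators, so each of these expressions is zero. Its coefficient at $\xi^{b+1}\cdots\xi^{b+r}$ is, up to a sign, the value of $\omega_\lambda$ on the generic vectors $D_{b+1}y,\dots,D_{b+r}y$. Thus $\omega_\lambda=0$.

Now give $\sL$ the Hochschild--Serre filtration with respect to $\gl_n$, and filter $\sW=\Lambda(u)\otimes\sW_{\mathrm{bas}}$ by the degree of the second factor. The action of $\gl_n$ on $\sL$ is semisimple, so the map of first pages is $\Lambda(u)\otimes\sW_{\mathrm{bas}}\to H^\bullet(\gl_n)\otimes\sL_{\mathrm{bas}}$. It is bijective, because the $u_i$ restrict to free generators of $H^\bullet(\gl_n)$.
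\end{proof}

From now on we view $\cN$ as a subspace of $\sL$. It consists of $GL_n$-invariant cocycles, has zero products, and maps isomorphically to the cohomology of $\overline\sL=\sL/k$.

\section{Vector fields on an algebraic torus}\label{global}

\subsection{Distributions and currents}

For a split torus $U$ put $\cD(U)=\Hom_k(\cO(U),k)$. The algebra $R(U)=\Sym(\Lie U)$ of invariant differential operators acts on it by $\phi r=\phi\circ r$. The complex of \emph{currents}
$$\cK(U)=\Hom_k(\Omega^\bullet(U),k)=\cD(U)\otimes\Lambda(\Lie U)$$
lies in nonpositive degrees. It is the Koszul complex of the $R(U)$-module $\cD(U)$. For a closed subset $Z\subset U$, let $\Gamma_Z\cD(U)$ be the space of functionals that vanish on some power of the ideal of $Z$. It is an $R(U)$-submodule, and we denote its Koszul complex by $\Gamma_Z\cK(U)$.

\begin{lemma}\label{supports}
\begin{enumerate}
\item There is a decomposition $\cD(U)=\bigoplus_x\cD_x$ over the points $x$ of the scheme $U$ such that $\Gamma_Z\cD(U)=\bigoplus_{x\in Z}\cD_x$ for every closed $Z$.
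\item Let $U'\subset U$ be a subtorus and let $Z\subset U'$ be closed. Then the map
$$\Gamma_Z\cD(U')\otimes_{R(U')}R(U)\longrightarrow\Gamma_Z\cD(U),\qquad\phi\otimes r\longmapsto\bigl(f\mapsto\phi((rf)|_{U'})\bigr),$$
is bijective.
\item The direct image $\cK(U')\to\Gamma_{U'}\cK(U)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $\Hom_{\cO(U)}(-,\cD(U))=\Hom_k(-,k)$ is exact, so $\cD(U)$ is an injective module over a noetherian ring. By Matlis' theorem it is a direct sum of injective hulls of modules $\cO(U)/\mathfrak p$ with $\mathfrak p$ prime. Each element of such a hull is killed by a power of $\mathfrak p$, and elements outside $\mathfrak p$ act on it bijectively \cite[Theorems 18.4, 18.5]{Mat}. This gives part 1.

Write $U=U'\times U''$. In characteristic zero, $R(U'')$ is identified with the space of functionals on $\cO(U'')$ that vanish on a power of the ideal of the identity. So both sides in part 2 are $\Gamma_Z\cD(U')\otimes R(U'')$. Likewise, $\Gamma_{U'}\cK(U)$ is the tensor product of $\cK(U')$ with the Koszul resolution of $k$ over $R(U'')$. This gives part 3.
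\end{proof}

We write $\cD_s$, $R_s$, $\cK_s$, $\Omega_s$ for the objects attached to $T^s$. Let $\Delta\subset T^s$ be the union of the diagonals $x_a=x_b$, and put
$$\cD_s^\circ=\cD_s/\Gamma_\Delta\cD_s,\qquad\cK_s^\circ=\cK_s/\Gamma_\Delta\cK_s.$$
For a set $J$ of such diagonals let $\Delta_J$ be their intersection. It is a subtorus, and $\Delta_\emptyset=T^s$. Consider the \v Cech complex
$$\sZ_s=\bigoplus_J\cK(\Delta_J)\otimes\det(k^J)\,[\,|J|\,],$$
whose differential is the sum of the differential of currents and the alternating sum of direct images. The group $B\times\Sigma_s$ acts on it. The diagonal action of $T$ makes $\cK_s$ and $\sZ_s$ into $\ft$-complexes.

\begin{lemma}\label{conf}
The map $\sZ_s\to\cK_s^\circ$ given by the summand $J=\emptyset$ is a quasi-isomorphism. For $s\geq1$ there are isomorphisms of $\Sigma_s$-modules
$$H^{i-ns}(\sZ_s)\cong H^i(F_s,k)\otimes\sgn^n,\qquad\HH^{i-ns}(B,(\sZ_s)_{\ft})\cong H^i_B(F_s/\TT,k)\otimes\sgn^n.$$
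\end{lemma}
\begin{proof}
By Lemma \ref{supports}(3) we may replace $\cK(\Delta_J)$ by $\Gamma_{\Delta_J}\cK_s$. By Lemma \ref{supports}(1), the \v Cech complex of the spaces $\Gamma_{\Delta_J}\cD_s$ is a sum over points $x$. The summand at $x$ is $\cD_x$ tensored with the augmented chain complex of the simplex on the diagonals through $x$. It is acyclic for $x\in\Delta$ and equals $\cD_x$ otherwise. This proves the first claim.

Restrict currents on each $\Delta_J$ to translation invariant forms. This is a quasi-isomorphism, also on $\ft$-invariants, from $\sZ_s$ to a finite-dimensional $\ft$-complex $\overline\sZ_s$ defined over $\Q$. The group $B$ is finitely generated and nilpotent, so the cohomology groups in question are finite-dimensional and commute with extension of scalars. Representations of $\Sigma_s$ are determined by their characters. Hence we may assume that $k=\R$.

Identify the $\theta_i$ with the standard invariant forms on $\TT$. The dual of $\overline\sZ_s$ embeds quasi-isomorphically in the \v Cech complex of smooth forms on the intersections of diagonals in $\TT^s$. So does the complex $\Omega_c^\bullet(F_s)$ of forms with compact support, by the Mayer--Vietoris principle. Pass to $\TT$-invariant forms, dualize, and apply Poincar\'e duality on $F_s$. We obtain a chain of quasi-isomorphisms of $\ft$-complexes between $\overline\sZ_s$ and $\Omega^\bullet(F_s)^{\TT}\otimes\sgn^n[ns]$. It is equivariant for $B\times\Sigma_s$, since $B$ preserves the orientation of $F_s$ and $\Sigma_s$ multiplies it by $\sgn^n$. It remains to apply Cartan's theorem to the free action of $\TT$ on $F_s$.
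\end{proof}

\subsection{The diagonal filtration}

For a differential algebra $\Omega$ with trivial action of $\fw$, consider the Chevalley--Eilenberg algebra
$$\sC(\Omega)=\bigoplus_{q,r}\Hom_k\bigl(\Lambda^q\fw\otimes\Sym^r(P^{\oplus m}),\Omega\bigr)$$
with the total differential. Put $\sC=\sC(k)$. The part of $\sC$ of degree one in each of the $m$ copies of $P$ is $C^\bullet(\fw,(P^{\otimes m})^*)$.

On $\Omega_1\otimes\sL$ let $d_0$ be the differential of the tensor product, and put $d_1=d_0+\sum\theta_iD_i$. Define a morphism of $\Omega_1$-algebras $j\colon\Omega_1\otimes\sL\to\sC(\Omega_1)$ by
$$j(\xi^i_\alpha)\Bigl(\sum_lv^l\partial_l\Bigr)=\partial^\alpha v^i,\qquad j(y_{a,\alpha})(f_1,\dots,f_m)=\partial^\alpha f_a.$$
It takes the differential \eqref{diff} to the Chevalley--Eilenberg differential, and $jD_i=\partial_ij$ on $\sL$. So it takes $d_1$ to the total differential.

Let $\sigma$ be the automorphism of the $\Omega_1$-algebra $\Omega_1\otimes\sL$ that sends $\xi^i$ to $\xi^i-\theta_i$ and fixes all other generators. For every generator $z$, the part of $dz$ that involves $\xi^1,\dots,\xi^n$ is $-\sum\xi^iD_iz$. Hence $\sigma d_0=d_1\sigma$.

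Taking tensor powers and multiplying cochains, we obtain $d_0$, $d_1$, $\sigma$ on $\Omega_s\otimes\sL^{\otimes s}$ and $j\colon\Omega_s\otimes\sL^{\otimes s}\to\sC(\Omega_s)$. Define
$$\Phi_s\colon\cK_s\otimes\sL^{\otimes s}\longrightarrow\sC,\qquad\Phi_s(c\otimes\nu)=c\circ j\sigma(\nu).$$

\begin{lemma}\label{Phi}
The map $\Phi_s$ is a $\Sigma_s$-invariant, $B$-equivariant morphism of $\ft$-complexes, where the contractions act only on the factor $\cK_s$. If $c$ is the direct image of a current on a diagonal and $\nu\in\cN^{\otimes s}$, then $\Phi_s(c\otimes\nu)=0$.
\end{lemma}
\begin{proof}
We have seen that $j\sigma$ is a chain map. Equivariance is clear from the construction. For $a\in\ft$, consider the sum of the contraction of cochains with $a\in\fw$ and the contraction of forms with the diagonal field $a$. It is a derivation of $\sC(\Omega_s)$. It kills $j(\xi^i)-\theta_i$ and the images of all other generators, hence all of $j\sigma(\sL^{\otimes s})$. So $\Phi_s$ commutes with contractions.

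The restriction of $j\sigma(\nu_1\otimes\dots\otimes\nu_s)$ to the diagonal $x_1=x_2$ is $j\sigma(\nu_1\nu_2\otimes\nu_3\otimes\dots\otimes\nu_s)$. The last claim now follows from $\cN\cdot\cN=0$.
\end{proof}

Let $\sF_s$ be the image of $\Phi_s$, and put $\sF_{-1}=0$. Thus $\sF_s$ is a $\ft$-subcomplex of $\sC$.

\begin{lemma}\label{graded}
The $\sF_s$ form an increasing exhaustive filtration of $\sC$, and $\Phi_s$ induces a quasi-isomorphism
$$\bigl(\cK_s^\circ\otimes\overline\sL^{\otimes s}\bigr)_{\Sigma_s}\longrightarrow\sF_s/\sF_{s-1}.$$
\end{lemma}
\begin{proof}
Since $\cK_s$ is a differential $\Omega_s$-module, $d_0$, $d_1$ and $\sigma$ act on $\cK_s\otimes\sL^{\otimes s}$. The algebra $R_s$ acts on $\sL^{\otimes s}$ through the derivations $D_i$ of the factors. By definition, $\Phi_s$ is the composition
\begin{equation}\label{factor}
(\cK_s\otimes\sL^{\otimes s},d_0)\xrightarrow{\ \sigma\ }(\cK_s\otimes\sL^{\otimes s},d_1)\xrightarrow{\ \kappa\ }\cD_s\otimes_{R_s}\sL^{\otimes s}\xrightarrow{\ \psi\ }\sC,
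\end{equation}
where $\kappa$ is the projection to currents of degree zero and $\psi(\phi\otimes\nu)=\phi\circ j(\nu)$. In particular, $\sF_s$ is the image of $\psi$.

Let $V$ be the graded space spanned by $\xi^1,\dots,\xi^n,y_1,\dots,y_m$. Symmetrization identifies the space of cochains with $N=q+r$ arguments with $(\cD_N\otimes V^{\otimes N})_{\Sigma_N}$. The part of $\sL^{\otimes s}$ of polynomial degree $N$ is
$$\Bigl(\bigoplus_\pi R_N\otimes V^{\otimes N}\Bigr)_{\Sigma_N},$$
where $\pi$ runs over all maps $\{1,\dots,N\}\to\{1,\dots,s\}$. For $\overline\sL^{\otimes s}$ we keep only the surjective $\pi$. Each $\pi$ defines a homomorphism $T^s\to T^N$. On the corresponding summand, $\psi$ is induced by the direct image $\cD_s\otimes_{R_s}R_N\to\cD_N$.

Let $Z_s\subset T^N$ be the closed set of tuples with at most $s$ distinct entries. By Lemma \ref{supports}(1),(2), the part of $\sF_s$ with $N$ arguments is $(\Gamma_{Z_s}\cD_N\otimes V^{\otimes N})_{\Sigma_N}$. So the filtration is increasing, and it is exhaustive because $Z_N=T^N$.

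A point of $Z_s\setminus Z_{s-1}$ lies in the image of $T^s$ for exactly one $\Sigma_s$-orbit of surjections $\pi$. For surjective $\pi$, the preimage of $Z_{s-1}$ in $T^s$ is $\Delta$. Hence the same lemma gives
$$\Gamma_{Z_s}\cD_N/\Gamma_{Z_{s-1}}\cD_N=\Bigl(\bigoplus_{\pi\text{ surjective}}\cD_s^\circ\otimes_{R_s}R_N\Bigr)_{\Sigma_s}.$$
Tensor with $V^{\otimes N}$, take $\Sigma_N$-coinvariants and sum over $N$. We find that $\psi$ induces an isomorphism $(\cD_s^\circ\otimes_{R_s}\overline\sL^{\otimes s})_{\Sigma_s}\to\sF_s/\sF_{s-1}$.

The maps $\sigma$ and $\kappa$ in \eqref{factor} descend to $\cK_s^\circ\otimes\overline\sL^{\otimes s}$, and $\sigma$ remains bijective. The differential $d_1$ is the sum of the differential of $\overline\sL^{\otimes s}$ and of the Koszul differential that computes $\operatorname{Tor}^{R_s}(\cD_s^\circ,\overline\sL^{\otimes s})$. For $N\geq1$, the degree $N$ part of $\overline\sL$ is a direct summand of the free $R_1$-module $R_N\otimes V^{\otimes N}$. So $\overline\sL^{\otimes s}$ is projective over $R_s$, and the higher Tor groups vanish. The Koszul complex has finite length, hence $\kappa$ is a quasi-isomorphism.
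\end{proof}

By Lemma \ref{Phi}, we can define a morphism of $\ft$-complexes
$$\Psi_s\colon(\sZ_s\otimes\cN^{\otimes s})_{\Sigma_s}\longrightarrow\sF_s$$
as $\Phi_s$ on the summand $J=\emptyset$ and zero on the others. It commutes with $B$ and with permutations of the $y_a$, and it preserves the degree in each $y_a$.

\begin{theorem}\label{thmLie}
The map $\sum\Psi_s\colon\bigoplus_{s\geq0}(\sZ_s\otimes\cN^{\otimes s})_{\Sigma_s}\to\sC$ is a quasi-isomorphism and induces a quasi-isomorphism of Cartan complexes. In particular,
$$H^\bullet(\fw,(P^{\otimes m})^*)\cong\bigoplus_{s\geq0}\bigl(H^\bullet(F_s,k)\otimes\cH^{\otimes s}\bigr)^{\Sigma_s}_{\mathrm{lin}}.$$
\end{theorem}
\begin{proof}
The maps $\sZ_s\to\cK_s^\circ$ and $\cN\to\overline\sL$ are quasi-isomorphisms. By Lemma \ref{graded}, $\Psi_s$ induces a quasi-isomorphism to $\sF_s/\sF_{s-1}$. By induction, $\sum_{s\leq r}\Psi_s$ is a quasi-isomorphism to $\sF_r$.

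This map of bounded below complexes commutes with the projections to $\ft$-invariants, which restrict a functional to arguments of $T$-weight zero. So it is a quasi-isomorphism on invariants, and therefore on Cartan complexes. Now pass to the union over $r$. The formula follows from Lemma \ref{conf}, since $\cN^{\otimes s}=\cH^{\otimes s}\otimes\sgn^n[-ns]$.
\end{proof}

\section{Functorial cochains on the groups}\label{group}

Let $G$ be $\cA$ or $\cG$, acting on $\cM_m$ through $\cA$. Put
$$Y_m=C^\bullet(\fg,(P^{\otimes m})^*)_{\fs},\qquad Y=Y_0.$$
The complex $Y$ contains the subcomplex $\Sym(X_k)$ with zero differential. In particular, it contains $k$ in degree $0$ and $X$ in degree $2$.

\begin{lemma}\label{laurent}
Restriction to $P$ identifies $T$-invariant functorial $N$-linear forms on iterated Laurent series with $\ft$-invariant functionals on $P^{\otimes N}$.
\end{lemma}
\begin{proof}
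Series supported in a fixed set $Z$ form an affine space, on which a functorial form is a polylinear polynomial in the coefficients. So the form is determined by its values on the tuples $(t^{l_1},\dots,t^{l_N})$. On both sides, invariance means that these values vanish unless $\sum l_i=0$. Any such collection of values defines a functorial form, since $Z^N\to\Z^n$ has finite fibres.
\end{proof}

\begin{propos}\label{vanEst}
The complexes $D(G,\cM_m)$ and $Y_m$ are connected by a chain of $\Pi$-equivariant quasi-isomorphisms. For $m=0$ these preserve constants, and the resulting map $H^q(D(G,\Ga))\to H^q(Y)\to H^q(\fg,k)$ is $\Lie$.
\end{propos}
\begin{proof}
By an $r$-form on $\cX$ we mean a morphism $\cX\times\cE^r\to\Ga$ that is polylinear and alternating in $\cE^r$. It may depend functorially on further parameters. By \S\ref{auto}, directional derivatives can be defined with dual numbers. The exterior derivative is given by the usual formula and commutes with pullbacks. The Poincar\'e lemma holds, with the usual homotopy
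$$(h\omega)(x;e_2,\dots,e_r)=\int_0^1\tau^{r-1}\omega(\tau x;x,e_2,\dots,e_r)\,d\tau.$$
Indeed, $\tau x\in\cX(A[\tau])$ for $x\in\cX(A)$, so the integrand is a polynomial in $\tau$.

Let $D^{q,r}$ be the space of $G^0$-invariant $r$-forms on $\cX=G^0/S$ that depend on a point of $G^{q+1}$ and, polylinearly, on $m$ series. It is a double complex of $\Pi$-modules. By invariance, an element is the same as an arbitrary form with parameters in which the first coordinate of $G^{q+1}$ lies in $\Pi$. So by the Poincar\'e lemma $D(G,\cM_m)\to\operatorname{Tot}D^{\bullet,\bullet}$ is a quasi-isomorphism.

On the other hand, by \eqref{decomp}, evaluation at the origin of $\cX$ identifies $D^{q,r}$ with the space of $S$-invariant morphisms
$$G^{q+1}\times(\Ln)^m\times\cE^r\longrightarrow\Ga$$
that are polylinear in the last $m+r$ arguments and alternating in $\cE^r$. Without the invariance condition, the complex in $q$, augmented by the term $q=-1$, is contractible: insert $1\in G$ as the first argument. The invariants form a direct summand. The projection translates a morphism by the universal point of $S$ and takes the constant term of the resulting Laurent polynomial.

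Hence the complex $D^{-1,\bullet}$ of invariant forms also maps quasi-isomorphically to the total complex. By Lemma \ref{laurent} and the Maurer--Cartan formula, it is the basic subcomplex of $C^\bullet(\fg,(P^{\otimes m})^*)$. Cartan's theorem completes the chain.

Let $m=0$. View an element of $D^{q,r}$ as a function of $g_0,\dots,g_q\in G^0$ with values in $r$-forms on $G^0$. Differentiate it once in each of $g_1,\dots,g_q$, restrict to the diagonal and alternate. On decomposable functions this operation is
$$\phi_0\otimes\dots\otimes\phi_q\otimes\omega\longmapsto\phi_0\,d\phi_1\wedge\dots\wedge d\phi_q\wedge\omega,$$
and it takes $\delta+(-1)^qd$ to $d$. This is an identity between finitely many partial derivatives, so it holds in general. We get a chain map from the total complex to left invariant forms, and so to $C^\bullet(\fg,k)$. It is $\Lie$ on $D(G,\Ga)$ and the inclusion on $D^{-1,\bullet}$. This proves the last claim.
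\end{proof}

Let $G_1=S\rtimes\Pi$. Invertible functions on $S^q$ are constants times characters. So the normalized bar complex of $S$ with coefficients in $\Gm$ is $k^*$ in degree $0$ and $X$ in degree $1$. Denote by $\widetilde D(G)\subset D(G,\Gm)$ the subcomplex of cochains equal to $1$ on $\Pi^{q+1}$, and similarly for $G_1$. It is a $\Pi$-invariant complement to the cochains pulled back from $\Pi$, which form a resolution of $k^*$. Thus $\widetilde D(G_1)\simeq X[-1]$.

\begin{propos}\label{mult}
In the derived category of $\Pi$-modules there is an exact triangle
$$D(G,\Nil)\xrightarrow{\ \exp\ }\widetilde D(G)\longrightarrow\widetilde D(G_1),$$
which is isomorphic to the triangle $Y/k\to Y/(k\oplus X)\to X[-1]$. The isomorphism is given by Proposition \ref{vanEst} on the first terms and by $\pm1$ on the last ones. In particular,
\begin{equation}\label{multformula}
H^q(G,\Gm)\cong H^q(\Pi,k^*)\oplus\HH^q\bigl(\Pi,Y/(k\oplus X)\bigr).
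\end{equation}
\end{propos}
\begin{proof}
Restriction of cochains to $G_1$ is surjective by \eqref{decomp}. Let $\gamma$ be an invertible function on $\cX^q\times G_1^q$ equal to $1$ on $G_1^q$. For reduced $A$, the unit $\gamma(\tau x,g)\in A[\tau]$ is constant, so $\gamma(x,g)=1$. Therefore $\gamma$ takes values in $1+\Nil=\exp(\Nil)$ for all $A$. Conversely, a $\Nil$-valued function vanishes on the reduced scheme $G_1^q$. This gives the first triangle.

Let $\cX_+\subset\cX$ consist of the tuples of series supported in $l>0$, and put $G_+=\cX_+G_1$. This functor is a union of reduced affine schemes, and $G_+(A)=G(A)$ for reduced $A$. It follows that $G_+$ is a subgroup, and that a cochain is $\Nil$-valued if and only if it vanishes on $G_+$. Since $\cX_+$ is a retract of $\cX$, the sequence
$$0\longrightarrow D(G,\Nil)\longrightarrow D(G,\Ga)\longrightarrow D(G_+,\Ga)\longrightarrow0$$
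is exact. The double complex from the proof of Proposition \ref{vanEst} can be formed for $G_+$ as well, with $\cX_+$ in place of both $\cX$ and $\cE$. All weights of $T$ on $\cX_+$ are positive, so there are no invariant forms of positive degree. Hence $D(G_+,\Ga)\simeq k$, and
$$D(G,\Nil)\simeq D(G,\Ga)/k\simeq Y/k.$$

It remains to identify the connecting morphism $X[-2]\to Y/k$. The Lie algebra $\fg$ is perfect. Indeed, brackets with $\ft$ give all elements of nonzero weight, $[t_i^{-1}\partial_i,t_i\partial_i]=2\partial_i$, and $t_1^{-1}\partial_1(t_1)=1$. So $Y/k$ has no cohomology in degrees less than $2$. The morphism is therefore determined by the induced map on $H^2$, which we may compute on $G^0$.

For $\chi\in X$ put $\tilde\chi(xa)=\chi(a)$, where $x\in\cX$ and $a\in S$. Over reduced rings the projection $G^0\to S$ takes leading coefficients, so there $\tilde\chi$ is a homomorphism. The image of $\chi$ is the class of $\log\delta w$, where $w(g_0,g_1)=\tilde\chi(g_0^{-1}g_1)$. Let $\vartheta$ be the left invariant $1$-form equal to $d\tilde\chi$ at the identity. For a variable $h\in G^0$ put
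$$\alpha(g_0)=\vartheta-d_h\log\tilde\chi(g_0^{-1}h),\qquad\beta(g_0,g_1)=\log\frac{\tilde\chi(g_0^{-1}h)}{\tilde\chi(g_0^{-1}g_1)\,\tilde\chi(g_1^{-1}h)}.$$
Both descend to $h\in G^0/S$ and are $G^0$-invariant. They satisfy
$$\delta\beta=-\log\delta w,\qquad d\beta=\delta\alpha,\qquad d\alpha=d\vartheta.$$
So the image of $\chi$ is $\pm[d\vartheta]$. In $Y$ the differential of $\vartheta$ is $d\vartheta-\chi$. Thus the connecting morphism is, up to a sign, the inclusion $X\subset Y^2$. Formula \eqref{multformula} now follows from \eqref{hyper}.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $G=\cA$. By Theorem \ref{thmLie} there is a $B$-equivariant quasi-isomorphism
$$\bigoplus_{s\geq0}\bigl((\sZ_s)_{\ft}\otimes\cN^{\otimes s}\bigr)_{\Sigma_s,\,\mathrm{lin}}\longrightarrow Y_m.$$
The summand with $s=0$ is zero for $m\geq1$, and it is the subcomplex $\Sym(X_k)\subset Y$ for $m=0$. The group $B$ acts trivially on $\cN$. So by Lemma \ref{conf}, the hypercohomology of $B$ with coefficients in the summand with $s\geq1$ is the $s$-th summand of $\sE_m^\bullet$.

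Vey monomials have degree at least $n+1$ in $\cH$, and at most $m$ of the $s$ factors involve the $y_a$. Hence the cohomology of the $s$-th summand lies in degrees at least $(n+1)(s-m)$, and only finitely many $s$ contribute to each degree. The formulas for $\Ga$ and $\cM_m$ now follow from \eqref{hyper} and Proposition \ref{vanEst}. The formula for $\Gm$ follows from \eqref{multformula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $G=\cG$, so that $\fg=P\rtimes\fw$.

\emph{Step 1: the Lie algebra.} We have
$$C^\bullet(\fg,k)=\bigoplus_{m\geq0}C^\bullet(\fw,(\Lambda^mP)^*)[-m],$$
so we take the alternating parts in Theorem \ref{thmLie}. By Lemma \ref{basis}, the sum of the degree and the $y$-degree of a homogeneous element of $\cH$ is at least $n+1$. Equality holds in two cases. The first is that of Vey monomials $u_ic_{j_1}\cdots c_{j_l}$ with $i+\sum j_a=n+1$. These correspond to partitions of $n+1$ into at least two parts. The second is that of elements of $I_b\otimes\iota_E(dy_{a_1}\cdots dy_{a_r})$ with $b+r=n+1$, and these are alternating. Hence $H^q(\fg,k)=0$ for $1\leq q\leq n$, and
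$$H^{n+1}(\fg,k)=\bigoplus_{m=0}^{n+1}V_m,\qquad\dim V_0=p(n+1)-1,\quad\dim V_m=p(n+1-m)\ \ (m\geq1).$$
The space $V_m$ is spanned by cocycles $\Phi_1(\Res\otimes\nu)$ with $m$ arguments in $P$. In particular, $V_{n+1}$ is spanned by
$$\zeta(f_0,\dots,f_n)=\Res(f_0\,df_1\wedge\dots\wedge df_n).$$
The coefficient of $\zeta$ in a class is found by restricting a cocycle to the abelian ideal $P$.

\emph{Step 2: the action of $\Pi$.} Define an endomorphism $\rho$ of the Lie algebra $\fg$ by
$$\rho(f\partial_i)=\tfrac12f(t_1^2,\dots,t_n^2)\,\partial_i,\qquad\rho(f)=\tfrac12f(t_1^2,\dots,t_n^2).$$
It commutes with $\Pi$ and preserves $\fs$. So it acts on $Y$, and it multiplies $\Sym^jX_k$ by $2^{-j}$. A cocycle $\Phi_1(\Res\otimes\nu)\in V_m$ is the constant term of a polydifferential expression in $n+1$ arguments. The element $\nu$ has degree $2n+1-m$, and by $GL_n$-invariance it contains the same number of derivatives. Hence $\rho$ multiplies $V_m$ by $2^{n-m}$.

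It follows that $\Pi$ preserves each $V_m$. The group $B$ fixes the above cocycles. An element $l\in\Z^n$ fixes $P$ and sends $f\partial_i$ to $f\partial_i-l_if$, so it changes a cocycle only by terms with fewer arguments in $P$. Therefore $\Pi$ acts trivially on $H^{n+1}(\fg,k)$.

\emph{Step 3: the obstruction.} The quotient $Q=Y/\Sym(X_k)$ is the Cartan complex of $C^\bullet(\fg,k)/k$. By Steps 1 and 2, $\HH^q(\Pi,Q)$ is zero for $q\leq n$ and equals $H^{n+1}(\fg,k)$ for $q=n+1$. Now \eqref{multformula} gives $H^q(\cG,\Gm)\cong\sT^q(\cG)$ for $q\leq n$, and an exact sequence
$$0\longrightarrow\sT^{n+1}(\cG)\longrightarrow H^{n+1}(\cG,\Gm)\longrightarrow H^{n+1}(\fg,k).$$
The last map is $\Lie$ by Propositions \ref{vanEst} and \ref{mult}, because every class in $H^{n+1}(\widetilde D(\cG))$ comes from $D(\cG,\Nil)$. Let
$$o\colon H^{n+1}(\fg,k)\longrightarrow\bigoplus_{j\geq1}H^{n+2-2j}(\Pi,\Sym^jX_k)$$
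be the connecting map for the surjection $Y/k\to Q$. A class $\eta$ lies in the image of $\Lie$ if and only if $o(\eta)$ comes from $H^n(\Pi,X)$. Comparing the eigenvalues of $\rho$, we see that $o(V_m)=0$ for $m\leq n$ and that $o(\zeta)\in H^n(\Pi,X_k)$. To get the exact sequence of the theorem, it remains to show that $e\cdot o(\zeta)$ comes from $H^n(\Pi,X)$ exactly when $e\in\Z$.

\emph{Step 4: only integers occur.} Write $X=\Z z\oplus\Z^n$, where $z$ is the projection $S\to\Gm$. An element $l\in\Z^n\subset\Pi$ sends $z$ to $z+l$ and fixes $\Z^n$. So restriction gives a map
$$\mathrm{res}\colon H^n(\Pi,X)\longrightarrow H^n(\Z^n,X)=H^n(\Z^n,X/\Z^n)=\Z,$$
and similarly over $k$. Since $CC_n$ is invariant and polymultiplicative, the cup product
$$\gamma_0\bigl((f_0,\varphi_0),\dots,(f_n,\varphi_n)\bigr)=CC_n\bigl(f_0,\varphi_0(f_1),\dots,\varphi_0\cdots\varphi_{n-1}(f_n)\bigr)$$
is a cocycle on $\cG$. By \eqref{CC}, $\Lie(\gamma_0)=(n+1)!\,\zeta$. Restriction of $\gamma_0$ to $G_1$ gives a class $\bar\gamma_0\in H^n(\Pi,X)$. By Proposition \ref{mult}, its image in $H^n(\Pi,X_k)$ is $\pm(n+1)!\,o(\zeta)$.

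The integer $\mathrm{res}(\bar\gamma_0)$ depends only on the restriction of $\gamma_0$ to $\Gm\times\Z^n$. By the K\"unneth formula it is, up to a sign, the exponent of $a$ in the value of $\gamma_0$ on the shuffle product of the $1$-cycles $a,t_1,\dots,t_n$. This value is $CC_n(a,t_1,\dots,t_n)^{(n+1)!}=a^{(n+1)!}$. Hence
\begin{equation}\label{unit}
\mathrm{res}(o(\zeta))=\pm1.
\end{equation}
In particular, if $e\cdot o(\zeta)$ comes from $H^n(\Pi,X)$, then $e\in\Z$.

\emph{Step 5: all integers occur.} We use the logarithm module from the theory of topological polylogarithms \cite{BKL}. Let $P_\Z=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$, and let $\widehat P$ be the completion of $P$ at $t_1=\dots=t_n=1$. These are $\Pi$-modules, with $\Z^n$ acting by multiplication by monomials. The elements $t_i-1$ form a regular sequence in both. So their $\Z^n$-cohomology is concentrated in degree $n$, and
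$$H^n(\Pi,P_\Z)=\Z,\qquad H^n(\Pi,\widehat P)=k.$$
The formula $t^l\mapsto z+l$ defines compatible $\Pi$-maps $P_\Z\to X$ and $\widehat P\to X_k$. Let $\lambda\in H^n(\Pi,X)$ be the image of the generator for which $\mathrm{res}(\lambda)=1$. Its image $\lambda_k\in H^n(\Pi,X_k)$ spans the image of $H^n(\Pi,\widehat P)$.

Consider the endomorphism $\mu(f,\varphi)=(f^2,\varphi)$ of $\cG$. It doubles $\Z^n\subset\Pi$ and $z\in X$, and it fixes $B$ and $\Z^n\subset X$. It multiplies $\zeta$, and hence $o(\zeta)$, by $2^{n+1}$. Its action on $X_k$ lifts to $\widehat P$ by $u(t)\mapsto2u(t^{1/2})$, so $\lambda_k$ is an eigenvector. Applying $\mathrm{res}$, we see that its eigenvalue is also $2^{n+1}$.

The eigenvalues of $\mu$ on $H^i(\Z^n,X_k)$ belong to $\{2^i,2^{i+1}\}$. By the Hochschild--Serre spectral sequence, the kernel of $\mathrm{res}$ in $H^n(\Pi,X_k)$ is filtered by subquotients of $H^{n-i}(B,H^i(\Z^n,X_k))$ with $i<n$. So $2^{n+1}$ is not an eigenvalue on this kernel. By \eqref{unit}, $o(\zeta)=\pm\lambda_k$, and this class comes from $H^n(\Pi,X)$.

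\emph{Step 6: the commutator.} The left side of \eqref{comm} is the value of $\gamma$ on the Pontryagin product of $f_0,\dots,f_n$ in the homology of $\Ln(A)^*$. So it is polymultiplicative. It is $\cA$-invariant, since inner automorphisms of $\cG(A)$ act trivially on homology. By \cite[Theorem 1]{Lev}, quoted in the introduction, it equals $\omega\cdot CC_n^{e'}$ for an integer $e'$. Its polylinear term at the identity is $e'\zeta$ by \eqref{CC}, and it is also the restriction of $\Lie(\gamma)$ to $P$. Thus $e'=e$.
\end{proof}

\begin{cons}\label{low}
We have $H^q(\cA,\Gm)\cong\sT^q(\cA)$ for $q\leq n$, and
$$H^{n+1}(\cA,\Gm)\cong\sT^{n+1}(\cA)\oplus k^{\,p(n+1)-1}.$$
For $n=1$ the group $H^q(\cA,\Gm)$ is $k/\Z\oplus k$ for $q=2$, is $k^2$ for even $q\geq4$, and is zero for odd $q$.
\end{cons}
\begin{proof}
For $m=0$ the space $\cH$ starts in degree $n+1$, where it has dimension $p(n+1)-1$. This gives the first two claims. For $n=1$ it is spanned by $u_1c_1$, of degree $2$. In this case $B$ is trivial, and $F_s/\TT$ is a disjoint union of open simplices that $\Sigma_s$ permutes transitively. So each $s\geq1$ contributes one class, of degree $2s$.
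\end{proof}

\begin{cons}
Let $n\geq2$. Every $\cA$-invariant functorial $m$-linear form is a linear combination of products of residues $\Res\omega(f_1,\dots,f_m)$ with $\omega\in\Omega^n_y$.
\end{cons}
\begin{proof}
By Lemma \ref{laurent} such a form is determined by its class in $H^0(\fw,(P^{\otimes m})^*)$. We have $\cH^0=\iota_E\Omega_y^{n+1}$. Since $F_s$ is connected, $H^{-ns}(\sZ_s)$ is one-dimensional. It is spanned by the residue on $T^s$, which is nonzero on the invariant volume form. Finally, $\Phi_s(\Res\otimes\omega_1\otimes\dots\otimes\omega_s)=\pm\prod_b\Res\omega_b(f_1,\dots,f_m)$. Now apply Theorem \ref{thmLie}.
\end{proof}

\begin{remark}
The cocycle $\varphi\mapsto\varphi(\theta_1\wedge\dots\wedge\theta_n)/(\theta_1\wedge\dots\wedge\theta_n)$ defines a homomorphism $\cA\to\cG$. The pullback of $\gamma_0$ under it is an $n$-dimensional analogue of the formal Bott--Thurston cocycle of \cite{O1}. Its Lie algebra class is a nonzero multiple of $\Phi_1(\Res\otimes u_1c_1^n)$. By Corollary \ref{low} it accounts for one of $p(n+1)-1$ parameters. So, in contrast with the symbol itself, for $n\geq2$ this cocycle is not unique up to scalars and toric classes.
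\end{remark}

\end{document}
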